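\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\tip}{\mathsf{t}}
\newcommand{\ab}{\mathsf{a}}
\newcommand{\up}{\mathbf{e}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\Reff}{R_{\mathrm{eff}}}

\begin{document}
\title{Domination in Laplacian needle growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Laplacian needle growth, also known as Diffusion Limited Aggregation without branching, on the periodic substrate $(\BZ/N\BZ)^d$. We prove that one needle eventually receives all the particles, and that this happens at height $N^{\max(1,d/2)+o(1)}$. This settles, in every dimension, the finite-size form of the screening exponents predicted by Cates and by Krug, Kassner, Meakin and Family. In the plane we identify the height as $N\log N$ up to a factor of order $\log\log N$. We also show that the density of the deposit decays polynomially in its height, uniformly in $N$. The proofs combine time reversal and translation invariance.
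\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1986 Meakin \cite{Meakin} and Rossi \cite{Rossi} introduced a version of DLA (Diffusion Limited Aggregation) in which branching is forbidden. Every site of a flat $d$-dimensional substrate carries a vertical needle, and random walkers arrive one at a time from far above. A walker that lands on a tip makes that needle longer by one unit. A walker that hits the side of a needle is discarded. The model, now called Laplacian needle growth, isolates the mechanism to which the shape of DLA is attributed: tall parts of the aggregate screen short ones.

The basic problem is to decide how fast screening eliminates the needles. Write $\rho(y)$ for the fraction of needles that ever reach height $y$. In the plane, that is for $d=1$, Krug, Kassner, Meakin and Family \cite{KKMF} predicted that $\rho(y)$ is of order $y^{-1}\log y$. The mean field theory of Cates \cite{Cates}, which is expected to apply for $d\ge2$ up to logarithms, gives $y^{-2}$. See \cite{Krug} for a survey. On a periodic substrate with $N^d$ sites the competition should end when $N^d\rho(y)$ is of order one. The finite-size form of these predictions is therefore that a single needle takes over at height about $N\log N$ if $d=1$, and $N^{d/2+o(1)}$ if $d\ge2$. The arguments behind them concern regular arrays or averaged equations. They do not exclude that an irregular group of needles advances together for much longer.

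Little is known rigorously about the effect of screening in lattice models. For DLA, Kesten \cite{Kesten} bounded the radius from above, but it is open whether the density tends to zero; see Dembo and Junge \cite{DJ} for recent progress. Benjamini and Yadin \cite{BY} proved that the density is small on cylinders whose base mixes very rapidly. Carleson and Makarov \cite{CM} studied a deterministic needle model in the plane. The closest work to ours is that of Asselah, Cirillo, Scoppola and Scoppola \cite{ACSS}. In their model a needle grows wherever it is hit, and the horizontal position of the walker is resampled uniformly at every step. They find the time at which a needle of polynomial height first appears, and they observe the subsequent monopoly in simulations. We are not aware of any earlier bound on the height at which one needle takes over on a lattice substrate.

Much more is known for the Hastings-Levitov model HL$(0)$, in which the competition is neutral. Norris and Turner \cite{NT} described it by the Brownian web, and the time until one arm dominates on a cylinder is studied in \cite{CPZ,CLPZ}. For the stationary version, Berger, Procaccia and Turner \cite{BPT} showed that all trees are finite. They replace the process by a backward process, which has the same law at a fixed time and is easier to handle. Translation invariance then shows that the harmonic measure of a tree is conserved in mean. Since every new particle changes it by a definite amount, particles must stop arriving.

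In this paper we give an argument with a similar outline for needles, whose competition is not neutral. Our backward process is an erosion, and its law agrees with that of the forward process up to an explicit weight $e^{\Lambda}$. This bounds the mean of the weight by the number of possible final configurations, up to a polynomial factor. Invariance under \emph{vertical} translations shows that $\Lambda$ never decreases, and it provides a conserved quantity. From the latter we deduce that $\Lambda$ increases by a definite amount whenever a needle other than the unique tallest one grows. Such steps must therefore stop. Comparing a path with its reversal is a standard device in non-equilibrium statistical mechanics \cite{Crooks,LS}, and our conserved quantity is a lattice form of the classical Rellich identity.

\subsection{Overview of results}

Let $\CD$ be the height of the deposit at the last time that a needle other than the unique tallest one grows. In Section \ref{sec:def} we define the process, its time reversal, and a screening length $\xi$ satisfying
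\begin{equation}\label{eq:xiorder}
\xi\asymp N\quad(d=1),\qquad \xi\asymp N\sqrt{\log N}\quad(d=2),\qquad \xi\asymp N^{d/2}\quad(d\ge3).
\end{equation}
Sections \ref{sec:trans} and \ref{sec:screen} contain the estimates on the harmonic measure. The main result is Theorem \ref{thm:main} in Section \ref{sec:finite}. It shows that, starting from a flat substrate, with high probability
\[
\tfrac12\,\xi\log N\le\CD\le C\,\xi\log^2N .
\]
This holds both for the rule of Meakin and Rossi and for the rule of \cite{ACSS} on the lattice. The upper bound on the additional height holds from every initial configuration.

The last two sections concern the rule of Meakin and Rossi. In Section \ref{sec:density} we prove that when the walkers land at mean height $Y$, the expected density of the deposit is at most $C(\log Y/Y)^{1/4}$, however wide the substrate is (Theorem \ref{thm:density}). In Section \ref{sec:plane} we improve the upper bound for $d=1$ to $\CD\le CN\log N\log\log N$ (Theorem \ref{thm:plane}).

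\subsection{Open problems and questions}

Our results determine the exponent of $\CD$. They do not determine its exact order, nor the exponent of $\rho(y)$ at heights far below $\xi$.

\begin{question}
Is $\CD$ of order $\xi\log N$? Does the second tallest needle reach height $\xi^{1-o(1)}$? Its final height is at most $\CD$, but our lower bound does not apply to it.
\end{question}

\begin{question}
Is $\rho(y)=y^{-\min(d,2)+o(1)}$ when $N\to\infty$ first? Theorem \ref{thm:density} applies in this regime, but we do not expect its exponent to be sharp.
\end{question}

\begin{question}
What happens if the sides of the needles reflect the walkers? The monotonicity used in Section \ref{sec:trans} is then unavailable.
\end{question}

\section{Definition of the process}\label{sec:def}

Fix $d\ge1$ and $N\ge4$. Let $\BT=(\BZ/N\BZ)^d$ and $n=N^d$. We work on the nearest neighbour graph $\BT\times\BZ$, whose degree is $b=2d+2$, and write $\Delta f(z)=\sum_{w\sim z}(f(w)-f(z))$. The site $(x,y)$ has \emph{height} $y$, the set $\BT\times\{y\}$ is \emph{row} $y$, and $\up=(0,1)$. Positive constants $c,C$ may change from line to line. They depend only on $d$, and in Section \ref{sec:finite} also on a parameter $p$.

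A \emph{configuration} is a vector $h\in\BZ^{\BT}$. We write $\delta_j$ for the unit vectors and $\mathbf 1$ for the constant vector, and set
\[
K_h=\{(j,y):y\le h_j\},\qquad \tip_j=(j,h_j),\qquad \ab_j=\tip_j+\up,\qquad M=M(h)=\max_jh_j .
\]
The site $\tip_j$ is the \emph{tip} of needle $j$. We drop the subscript $h$ when it is clear.

Simple random walk on $\BT\times\BZ$ is recurrent. Let $H_h(z,w)$ be the probability that the walk from $z$ first enters $K_h$ at $w$. A bounded function $f$ that is harmonic off $K_h$ equals $\sum_wH_h(\cdot,w)f(w)$. Define
\[
g_h(x,y)=y-\sum_{(x',y')\in K_h}H_h\big((x,y),(x',y')\big)\,y' .
\]
This function vanishes on $K_h$. Off $K_h$ it is harmonic and lies between $y-M$ and $y-\min_j h_j$. By the maximum principle it is strictly positive off $K_h$. Moreover,
\begin{equation}\label{eq:mono}
h\le h'\quad\Longrightarrow\quad g_h\ge g_{h'},
\end{equation}
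because the difference is bounded, harmonic off $K_{h'}$ and non-negative on $K_{h'}$. For $w\in K_h$ put
\[
\omega_h(w)=\sum_{z\sim w}g_h(z).
\]

For $\theta\in(2\pi/N)\BT$ let $\lambda_\theta=\sum_{i=1}^d2(1-\cos\theta_i)$. We define the \emph{screening length} $\xi>0$ by
\[
\xi^2=\sum_{\theta\ne0}\lambda_\theta^{-1}.
\]
Since $\lambda_\theta\asymp|\theta|^2$ on $[-\pi,\pi]^d$, it satisfies \eqref{eq:xiorder}. The frequencies along one axis contribute $(N^2-1)/12$, so $\xi\ge N/4\ge1$.

\begin{lemma}\label{lem:rows}
Let $f$ be harmonic and bounded on the complement of $K_h$.
\begin{itemize}
\item[(i)] For every $y\ge M$, the average of $f$ over row $y$ is $\bar f=\frac1n\sum_{w\in K_h}\omega_h(w)f(w)$. Moreover $f(x,y)\to\bar f$ exponentially fast as $y\to\infty$.
\item[(ii)] If $f\ge0$ and $s\ge1$, then $f\ge(1-\xi^2/s^2)\bar f$ on row $M+s$.
\end{itemize}
\end{lemma}

The proof is a Fourier computation, given in Appendix \ref{app:rows}. Taking $f=H_h(\cdot,w)$ shows that $\omega_h/n$ is the harmonic measure of $K_h$ from infinity. In particular $\sum_w\omega_h(w)=n$.

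\begin{definition}\label{def:process}
\emph{Laplacian needle growth} is the continuous time Markov chain $h(t)$ that jumps from $h$ to $h+\delta_j$ at rate $r_j(h)$, where
\[
r_j(h)=\omega_h(\tip_j)\quad\text{(tip rule)},\qquad\text{or}\qquad r_j(h)=\sum_{y\le h_j}\omega_h(j,y)\quad\text{(column rule)}.
\]
We write $R(h)=\sum_jr_j(h)$, and $\prob_h$ for the law of the chain started from $h$.
\end{definition}

Thus walkers arrive from infinity at rate one per site of the substrate. The tip rule is the model of the introduction, with $\tip_j$ as the growth site. Under the column rule a needle grows wherever it is hit.

\begin{definition}
Needle $j$ \emph{leads} if $h_j>h_k$ for all $k\ne j$. A jump is \emph{contested} if the needle that grows did not lead just before the jump. The \emph{domination height} $\CD$ is the value of $M$ just after the last contested jump. We set $\CD=\infty$ if there are infinitely many contested jumps, and $\CD=M(h(0))$ if there are none.
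\end{definition}

\subsection{Time reversal}

The \emph{backward chain} is the discrete time chain that moves from $h$ to $h-\delta_j$ with probability $r_j(h)/R(h)$. In it, a walker erodes the needle that it would have extended. Define
\[
\Lambda(t)=\sum\log\frac{r_j(h(s))}{r_j(h(s-))},
\]
where the sum is over the jump times $s\le t$ of the forward process and $j$ is the needle that grows at time $s$.

\begin{proposition}\label{prop:reverse}
For all configurations $h,\eta$ and every finite random time $\sigma$,
\[
\ev_h\big[e^{\Lambda(\sigma)};\,h(\sigma)=\eta\big]\le\frac{R(\eta)}{R(h)} .
\]
\end{proposition}

\begin{proof}
Let $k=\sum_j(\eta_j-h_j)$. If $h(\sigma)=\eta$, then exactly $k$ jumps have occurred by time $\sigma$. They follow a path $h=h^{(0)},\dots,h^{(k)}=\eta$ with $h^{(i)}=h^{(i-1)}+\delta_{j_i}$, and this path determines $\Lambda(\sigma)$. The probability that the first $k$ jumps follow the path, multiplied by its weight $e^\Lambda$, is
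\[
\prod_{i=1}^k\frac{r_{j_i}(h^{(i-1)})}{R(h^{(i-1)})}\cdot\frac{r_{j_i}(h^{(i)})}{r_{j_i}(h^{(i-1)})}
=\frac{R(\eta)}{R(h)}\prod_{i=1}^k\frac{r_{j_i}(h^{(i)})}{R(h^{(i)})}.
\]
The last product is the probability that the backward chain from $\eta$ follows the reversed path. These probabilities sum to at most one.
\end{proof}

\section{Vertical translations}\label{sec:trans}

We draw two consequences from the invariance of the model under vertical translations. The first is a conservation law. Put
\[
q_j=g_h(\ab_j),\qquad m_j=q_j\,\omega_h(\tip_j).
\]
By \eqref{eq:mono}, lowering needles other than $j$ cannot decrease $q_j$, $m_j$ or $r_j$.

\begin{lemma}\label{lem:mass}
The following hold for every configuration.
\begin{itemize}
\item[(i)] $\sum_jm_j=n$.
\item[(ii)] $q_j\le\omega(\tip_j)\le bq_j$ and $\sqrt n\le R\le n$.
\item[(iii)] If $j$ does not lead, then $m_j\le n/2$.
\end{itemize}
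\end{lemma}

\begin{proof}
If $z\notin K$ then $z+\up\notin K$. Hence $g(\cdot+\up)-g$ is bounded and harmonic off $K$. On $K$ it equals $q_j$ at $\tip_j$ and vanishes away from the tips. Thus
\begin{equation}\label{eq:deriv}
g(\cdot+\up)-g=\sum_jq_jH(\cdot,\tip_j)\ge0 .
\end{equation}
By Lemma \ref{lem:rows} applied to $y-g$, the left side has average $1$ on high rows. The right side has average $\frac1n\sum_jm_j$. This proves (i).

By \eqref{eq:deriv} and harmonicity at $\ab_j$, we have $q_j\le\omega(\tip_j)\le\sum_{z\sim\tip_j}g(z+\up)=bq_j$. Also $R\le\sum_w\omega(w)=n$ and $R^2\ge\sum_j\omega(\tip_j)^2\ge\sum_jm_j=n$. This proves (ii).

For (iii), choose $k\ne j$ with $h_k\ge h_j$. Let $\tilde h$ equal $h_j$ at $j$ and $k$, and $\min_i h_i$ elsewhere. Then $m_j(h)\le m_j(\tilde h)$. The reflection $x\mapsto j+k-x$ shows that $m_j(\tilde h)=m_k(\tilde h)$, and by (i) this number is at most $n/2$.
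\end{proof}

By Proposition \ref{prop:reverse} and Lemma \ref{lem:mass}(ii), for every probability measure $\pi$ on configurations and every finite random time $\sigma$,
\begin{equation}\label{eq:budget}
\ev_h\big[e^{\Lambda(\sigma)}\pi(h(\sigma))\big]\le\sqrt n .
\end{equation}

The second consequence is that raising one needle is equivalent to lowering all the others. Write $h^j=h+\delta_j-\mathbf 1$ and $f_j=g_{h^j}-g_h$.

\begin{lemma}\label{lem:lower}
We have $r_j(h+\delta_j)=r_j(h^j)\ge r_j(h)$, so $\Lambda$ is non-decreasing. Moreover
\begin{equation}\label{eq:fj}
f_j\ge\frac1b\sum_{k\ne j}q_kH_h(\cdot,\tip_k).
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from translation invariance and \eqref{eq:mono}. The function $f_j$ is bounded and harmonic off $K_h$, and on $K_h$ it vanishes except at the tips $\tip_k$ with $k\ne j$. At such a tip $g_{h^j}$ is harmonic, so $f_j(\tip_k)=g_{h^j}(\tip_k)\ge g_{h^j}(\ab_k)/b\ge q_k/b$.
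\end{proof}

\section{Screening}\label{sec:screen}

We first show that a single tall needle screens everything that lies much more than $\xi$ below its tip. Let
\[
\psi(x)=\sum_{\theta\ne0}\frac{1-\cos(\theta\cdot x)}{\lambda_\theta},\qquad x\in\BT .
\]
Writing $\Delta_\BT$ for the Laplacian of the torus, we have
\begin{equation}\label{eq:psi}
\psi(0)=0,\qquad0\le\psi\le2\xi^2,\qquad\sum_x\psi(x)=n\xi^2,\qquad\Delta_\BT\psi=n\delta_0-1 .
\end{equation}
In this section $s=\lceil6\xi\rceil\le7\xi$.

\begin{lemma}\label{lem:screen}
For every configuration,
\[
g(x,y)\le14\xi+y-M\quad\text{if }y\ge M,\qquad g(x,y)\le28\xi\,e^{-(M-y)/(3\xi)}\quad\text{if }y\le M .
\]
Consequently, for both rules and every needle with $h_j<M$,
\begin{equation}\label{eq:deep}
r_j(h)\le C\xi^2e^{-(M-h_j)/(3\xi)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the maximum of $g$ on row $M$. Above this row $g-(y-M)$ is bounded and harmonic, so it is at most $\gamma$. Now choose $k$ with $h_k=M$ and put
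\[
W(x,y)=\Big(1+\frac{\psi(x-k)}{2\xi^2}\Big)e^{(y-M)/(3\xi)} .
\]
Since $2(\cosh a-1)\le2a^2$ for $|a|\le1$, we have for $x\ne k$
\[
\Delta W(x,y)\le\Big(-\frac1{2\xi^2}+\frac4{9\xi^2}\Big)e^{(y-M)/(3\xi)}<0 .
\]
The sites outside $K$ and below row $M$ form a finite set that avoids column $k$. On $K$ and on row $M$ we have $g\le\gamma W$. By the maximum principle, $g\le2\gamma e^{-(M-y)/(3\xi)}$ for $y\le M$.

It remains to bound $\gamma$. The function $g$ is subharmonic everywhere, and the walk from row $M$ is equally likely to reach row $M+s$ or row $M-s$ first. Hence $\gamma\le\frac12(\gamma+s)+\gamma e^{-2}$, which gives $\gamma\le2s\le14\xi$. Summing over the neighbours of needle $j$ gives \eqref{eq:deep}.
\end{proof}

The next proposition says that every contested jump increases $\Lambda$ by a definite amount, wherever the needle is and whatever the other needles look like.

\begin{proposition}\label{prop:gain}
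Let $\kappa=1/(168b)$. For both rules, if $j$ does not lead in $h$ then
\[
\log\frac{r_j(h+\delta_j)}{r_j(h)}\ge\frac\kappa\xi .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:fj}, Lemma \ref{lem:rows}(i) and Lemma \ref{lem:mass},
\[
\bar f_j\ge\frac1{bn}\sum_{k\ne j}m_k\ge\frac1{2b}.
\]
On row $M+s$ we therefore have $f_j\ge1/(4b)$ by Lemma \ref{lem:rows}(ii), and $g_h\le21\xi$ by Lemma \ref{lem:screen}. Thus $f_j\ge g_h/(84b\xi)$ on this row. The same inequality holds on $K_h$, where $g_h=0$. By the maximum principle,
\[
g_{h^j}\ge\Big(1+\frac1{84b\xi}\Big)g_h\qquad\text{on and below row }M+s .
\]
Needle $j$ is the same in $h$ and $h^j$. So $r_j(h)$ and $r_j(h^j)$ are the sums of $g_h$ and $g_{h^j}$ over the same sites, all of height at most $M+1$. The claim follows from Lemma \ref{lem:lower} and $\log(1+a)\ge a/2$ for $0\le a\le1$.
\end{proof}

\section{All needles but one are finite}\label{sec:finite}

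We can now prove the main result.

\begin{theorem}\label{thm:main}
Consider either rule, and let $d\ge1$ and $p\ge1$. There are $c,C>0$ such that the following hold for all large $N$.
\begin{itemize}
\item[(i)] For every configuration $h$,
\[
\prob_h\big(\CD\le M(h)+C\xi\log^2N\big)\ge1-N^{-p}.
\]
\item[(ii)] For the flat configuration $h=0$,
\[
\prob_0\big(\CD\ge\tfrac12\xi\log N\big)\ge1-e^{-c\sqrt N}.
\]
\end{itemize}
In particular, under $\prob_0$ we have $\log\CD/\log N\to\max(1,d/2)$ in probability.
\end{theorem}

For the upper bound we divide the growth into rounds. Set
\[
A=\frac{4(3d+p+2)}\kappa,\qquad B=\lceil A\xi\log N\rceil ,
\]
and take $N$ so large that $\xi\le N^d$ and $3B\le N^{d+1}$. Call needle $j$ \emph{active} if $h_j>M-B$. A \emph{round} lasts until $M$ has increased by $2B$.

Consider one round, started from an arbitrary configuration with maximal height $M_0$ and $u$ active needles. Let $\sigma$ be its duration and $u'$ the number of active needles at time $\sigma$. Let $E$ be the event that no initially inactive needle grows during the round. Let $\sigma'$ be the minimum of $\sigma$ and the first time at which such a needle grows.

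\begin{lemma}\label{lem:round}
There are at most $3Bu$ jumps in $[0,\sigma']$. For large $N$,
\begin{equation}\label{eq:round}
\prob(E^c)\le N^{-p-1},\qquad\ev\big[e^{\Lambda(\sigma')}\big]\le N^{(3d+1)u},
\end{equation}
and
\begin{equation}\label{eq:halve}
\prob\Big(u'-1\le\frac{u-1}2\Big)\ge1-2N^{-p-1}.
\end{equation}
\end{lemma}

\begin{proof}
An initially active needle grows by at most $3B-1$ during the round. In $[0,\sigma']$ there is at most one other jump. This gives the first claim.

Before time $\sigma'$, all initially inactive needles are at least $B$ below the maximum. By \eqref{eq:deep} and $R\ge1$, each jump is made by one of them with conditional probability at most $Cn\xi^2N^{-A/3}$. Therefore $\prob(E^c)\le CN^{5d+1-A/3}\le N^{-p-1}$.

The configuration $h(\sigma')$ takes at most $n(3B)^u$ values. Applying \eqref{eq:budget} with the uniform measure on these values gives
\[
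\ev\big[e^{\Lambda(\sigma')}\big]\le n^{3/2}(3B)^u\le N^{(3d+1)u}.
\]
By Markov's inequality, with probability at least $1-2N^{-p-1}$ the event $E$ occurs and
\begin{equation}\label{eq:Lup}
\Lambda(\sigma)=\Lambda(\sigma')\le(3d+p+2)\,u\log N .
\end{equation}

On the other hand, the $u'$ needles that are active at time $\sigma$ started at height at most $M_0$ and ended above $M_0+B$. Each of them jumped to every level $y\in\{M_0+1,\dots,M_0+B\}$. For a given $y$, all of these $u'$ jumps except possibly the first are contested. By Proposition \ref{prop:gain} and the monotonicity of $\Lambda$,
\[
\Lambda(\sigma)\ge(u'-1)\frac{\kappa B}\xi\ge(u'-1)\,\kappa A\log N .
\]
Together with \eqref{eq:Lup} this gives $u'-1\le u/4$. If $u\ge2$ then $u/4\le(u-1)/2$, and if $u=1$ then $u'=1$. This proves \eqref{eq:halve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Apply \eqref{eq:halve} and the strong Markov property to $\ell=\lceil\log_2n\rceil$ consecutive rounds. With probability at least $1-2\ell N^{-p-1}$, only one needle is active at their end. This needle leads, and each of its jumps increases its advantage by one. By \eqref{eq:deep}, the probability that another needle ever grows again is at most
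\begin{equation}\label{eq:last}
\sum_{i\ge0}Cn\xi^2e^{-(B+i)/(3\xi)}\le Cn\xi^3N^{-A/3}\le N^{-p-1}.
\end{equation}
So $\CD\le M(h)+2B\ell$, except on an event of probability at most $(2\ell+1)N^{-p-1}\le N^{-p}$.
\end{proof}

For the lower bound we show that one needle cannot screen the substrate at a faster exponential rate than $1/\xi$.

\begin{lemma}\label{lem:floor}
For both rules, if $h\ge0$ then $1-r_j(h)/R(h)\ge ce^{-h_j/\xi}$ for every $j$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be the principal eigenfunction of $-\Delta_\BT$ with a Dirichlet condition at $j$. Normalize it so that $\max\varphi=1$, and let $\bar\varphi$ be its average and $\lambda$ its eigenvalue. Using $\psi(\cdot-j)$ as a test function, \eqref{eq:psi} gives $\lambda\le\sum\psi/\sum\psi^2\le\xi^{-2}$. Also $\Delta_\BT\varphi=-\lambda\varphi+\lambda n\bar\varphi\,\delta_j$. So for every $x$,
\[
\varphi(x)-\bar\varphi=\frac1n\sum_{x'}\psi(x'-x)\Delta_\BT\varphi(x')\le\lambda\bar\varphi\,\psi(j-x)\le2\bar\varphi .
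\]
Hence $\bar\varphi\ge1/3$.

Let $\hat h=h_j\delta_j\le h$ and $F=\sum_{k\ne j}\omega_{\hat h}(k,0)$. Choose $\mu>0$ with $2(\cosh\mu-1)=\lambda$, so that $\mu\le1/\xi$. The function $\varphi(x)e^{-\mu y}$ is subharmonic, is at most $1$ for $y\ge0$, and vanishes on column $j$. By optional stopping it is at most $\sum_{k\ne j}H_{\hat h}(\cdot,(k,0))$ for $y\ge0$. Averaging over row $h_j$ gives
\[
F\ge\frac n3e^{-h_j/\xi}.
\]

For the column rule, $R(h)=n$ and $r_j(h)\le r_j(\hat h)=n-F$, which proves the claim.

For the tip rule, note that $m_k(\hat h)=\omega_{\hat h}(k,0)^2$ for $k\ne j$. By Lemma \ref{lem:mass} and the Cauchy-Schwarz inequality,
\[
\big(R(h)-r_j(h)\big)^2\ge\sum_{k\ne j}m_k(h)=n-m_j(h)\ge n-m_j(\hat h)=\sum_{k\ne j}m_k(\hat h)\ge\frac{F^2}n .
\]
Also $r_j(h)^2\le bm_j(h)\le bn$. Since $F\le n$, we get $1-r_j/R\ge F/(n(1+\sqrt b))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
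Let $Y=\lceil\frac12\xi\log N\rceil$. When $M$ first equals $Y$, some needle $j$ leads. If one of the next $\lfloor\xi\rfloor$ jumps is made by another needle, then the first such jump is contested and $\CD\ge Y$. During these jumps $h_j\le Y+\xi$. By Lemma \ref{lem:floor}, the probability that $j$ makes all of them is at most $(1-cN^{-1/2})^{\lfloor\xi\rfloor}$. Since $\xi\ge N/4$, the result follows.
\end{proof}

\section{Density of the deposit}\label{sec:density}

From now on we use the tip rule. Proposition \ref{prop:gain} loses its strength as $N\to\infty$. In this section we replace it by an estimate that does not. As a measure of height we take the mean height at which a walker lands,
\[
\hcap(h)=\frac1n\sum_{(x,y)\in K_h}\omega_h(x,y)\,y .
\]
Let $T_Y=\inf\{t:\hcap(h(t))\ge Y\}$.

\begin{theorem}\label{thm:density}
For every $d\ge1$ there are $c,C>0$ such that for all $N$ and all $2\le Y\le cn^2$,
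\[
\ev_0\Big[\frac1n\sum_jh_j(T_Y)\Big]\le\ev_0[T_Y]\le C\,Y^{3/4}(\log Y)^{1/4}.
\]
\end{theorem}

Thus the height grows superlinearly in time, and the expected fraction of the rows $1,\dots,\lfloor Y\rfloor$ that is filled at time $T_Y$ is at most $C(\log Y/Y)^{1/4}$.

By Lemma \ref{lem:rows}, the average of $g_h$ over row $y\ge M$ is $y-\hcap(h)$. Hence $\hcap$ is monotone, and $\hcap(h+\mathbf 1)=\hcap(h)+1$. We have $g_h-g_{h+\delta_j}=q_jH_{h+\delta_j}(\cdot,\ab_j)$, so by Lemma \ref{lem:lower}
\[
\frac{m_j}n\le\frac{q_j\,r_j(h+\delta_j)}n=\hcap(h+\delta_j)-\hcap(h)\le1 .
\]
The drifts of $\hcap(h(t))$ and of $\Lambda(t)$ are
\[
v(h)=\sum_jr_j(h)\big(\hcap(h+\delta_j)-\hcap(h)\big),\qquad\Gamma(h)=\sum_jr_j(h)\log\frac{r_j(h+\delta_j)}{r_j(h)} .
\]
By Cauchy-Schwarz, $n^2=(\sum m_j)^2\le(\sum r_jm_j)(\sum q_j)$, and $\sum q_j\le n$. Therefore
\begin{equation}\label{eq:v}
v\ge\frac1n\sum_jr_jm_j\ge1 .
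\end{equation}

We will show that $\Gamma$ is large whenever $v$ is small. Let $G(w,z)$ be $1/b$ times the expected number of visits to $z$ by the walk from $w$ before it enters $K$. Then $G$ is symmetric, $-\Delta G(\cdot,z)=\delta_z$ off $K$, and $H(w,\tip_k)\ge G(w,\ab_k)$. The following estimate is proved in Appendix \ref{app:green}.

\begin{lemma}\label{lem:green}
There is $C_1=C_1(d)\ge1$ such that for every configuration and all $w,z\notin K$ with $C_1g(w)\le g(z)\le n$, we have $G(w,z)\le C_1g(w)/g(z)$.
\end{lemma}

\begin{proposition}\label{prop:production}
There is $c_0=c_0(d)>0$ such that if $1\le Q\le c_0\sqrt n$ and $v(h)\le Q/2$, then $\Gamma(h)\ge c_0nQ^{-3}$.
\end{proposition}

\begin{proof}
Write $r_j^+=r_j(h+\delta_j)$. By \eqref{eq:mono}, $r_j^+\le\sum_{z\sim\ab_j}g_h(z)=bq_j\le br_j$. Hence
\[
r_j\log\frac{r_j^+}{r_j}\ge\frac{r_j}{r_j^+}(r_j^+-r_j)\ge\frac{f_j(\ab_j)}b ,
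\]
and \eqref{eq:fj} gives
\begin{equation}\label{eq:Gamma}
\Gamma\ge b^{-2}\sum_{j\ne k}q_k\,G(\ab_j,\ab_k).
\end{equation}
Let $I=\{j:q_j\le Q\}$. By \eqref{eq:v} and $r_j\ge q_j$, we have $\sum_{j\notin I}m_j\le nv/Q\le n/2$. So by Lemma \ref{lem:mass},
\begin{equation}\label{eq:I}
\frac n{2b}\le\sum_{j\in I}q_j^2\le n .
\end{equation}

We keep only the part of $G$ that comes from paths reaching a high level set of $g$. Let $L=8b^4C_1Q^2$ and $S=\{g\ge L\}$, and take $c_0$ so small that $bL\le n$. The complement of $K\cup S$ is finite and contains $\ab_j$ for $j\in I$. For $j\in I$ and $z\in S$, let $\nu_j(z)$ be the probability that the walk from $\ab_j$ first enters $K\cup S$ at $z$. If $\nu_j(z)>0$, then $z$ has a neighbour at which $g$ is harmonic and less than $L$. Hence $L\le g(z)\le bL$. Optional stopping gives $\sum_z\nu_j(z)g(z)=q_j$, so the total mass of $\nu_j$ satisfies
\begin{equation}\label{eq:nu}
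\frac{q_j}{bL}\le|\nu_j|\le\frac{q_j}L .
\end{equation}

Put $\langle\nu,\nu'\rangle=\sum_{z,z'}\nu(z)G(z,z')\nu'(z')$. Since $G$ is non-negative and superharmonic off $K$ in each variable, for $j,k\in I$,
\begin{equation}\label{eq:sweep}
\langle\nu_j,\nu_k\rangle\le\sum_z\nu_j(z)G(z,\ab_k)\le G(\ab_j,\ab_k).
\end{equation}
The first inequality, Lemma \ref{lem:green} and \eqref{eq:nu} give $\langle\nu_j,\nu_j\rangle\le C_1Q^2/L^2$. By \eqref{eq:I},
\begin{equation}\label{eq:diag}
\sum_{j\in I}q_j^2\langle\nu_j,\nu_j\rangle\le\frac n{8b^4L}.
\end{equation}

Now let $\nu=\sum_{j\in I}q_j\nu_j$. By \eqref{eq:I} and \eqref{eq:nu}, $|\nu|\ge n/(2b^2L)$. Let $\CE(f,f')$ be the sum over all edges of the product of the increments of $f$ and $f'$. Put $F=\min(g,L)$ and $V=\sum_z\nu(z)G(\cdot,z)$. Both vanish on $K$. On high rows $F=L$, and $V$ converges exponentially to a constant, as in Lemma \ref{lem:rows}. The total increment of $g$ between two consecutive high rows is $n$. Summation by parts therefore gives
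\[
\CE(V,V)=\langle\nu,\nu\rangle,\qquad\CE(V,F)=L|\nu|,\qquad\CE(F,F)\le\CE(F,g)=nL .
\]
By Cauchy-Schwarz, $\langle\nu,\nu\rangle\ge L|\nu|^2/n\ge n/(4b^4L)$. Subtracting \eqref{eq:diag} and using \eqref{eq:sweep},
\[
\sum_{j,k\in I,\ j\ne k}q_jq_k\,G(\ab_j,\ab_k)\ge\frac n{8b^4L}.
\]
Since $q_j\le Q$ on $I$, \eqref{eq:Gamma} yields $\Gamma\ge n/(8b^6LQ)$. This is the claim, after decreasing $c_0$ if necessary.
\end{proof}

\begin{corollary}\label{cor:time}
For every configuration $h$, finite stopping time $\sigma$ and $1\le Q\le c_0\sqrt n$,
\[
\ev_h[\sigma]\le\frac{Q^3}{c_0n}\,\ev_h[\Lambda(\sigma)]+\frac2Q\,\ev_h\big[\hcap(h(\sigma))-\hcap(h)\big].
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:production}, every configuration satisfies $1\le Q^3\Gamma/(c_0n)+2v/Q$. Integrate this up to time $\sigma$. The integrals of $\Gamma$ and $v$ are the compensators of the increasing processes $\Lambda$ and $\hcap$.
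\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The first inequality holds because $R\le n$. Since $\hcap(h(T_Y))\le Y+1$, \eqref{eq:v} gives the crude bound $\ev_0[T_Y]\le Y+1$.

Let $\pi(\eta)=\prod_jY^{-1}(1-Y^{-1})^{\eta_j}$ for $\eta\ge0$. Then $-\log\pi(\eta)\le n\log Y+\frac2Y\sum_j\eta_j$. By \eqref{eq:budget} and Jensen's inequality,
\[
\ev_0[\Lambda(T_Y)]\le\tfrac12\log n+n\log Y+\frac{2n(Y+1)}Y\le Cn\log Y .
\]
Apply Corollary \ref{cor:time} with $Q=(Y/\log Y)^{1/4}$, which lies in $[1,c_0\sqrt n]$ if $c$ is small.
\end{proof}

\section{Domination height in the plane}\label{sec:plane}

For $d=1$, Corollary \ref{cor:time} shows that a round does much more than halve the number of active needles. It reduces this number to about its square root.

\begin{theorem}\label{thm:plane}
Let $d=1$ and consider the tip rule. There is $C<\infty$ such that
\[
\prob_0\Big(\tfrac18N\log N\le\CD\le CN\log N\log\log N\Big)\underset{N\to\infty}{\longrightarrow}1 .
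\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{thm:main}(ii) and $\xi\ge N/4$. For the upper bound we use the rounds of Section \ref{sec:finite} with $p=1$. Here $n=N$, $b=4$ and $B\asymp N\log N$.

Consider one round that starts with $u$ active needles. By \eqref{eq:round} and Jensen's inequality, $\ev[\Lambda(\sigma')]\le4u\log N$. Averaging $g$ over row $M$ and using Lemma \ref{lem:screen} gives $M-14\xi\le\hcap\le M$. So $\hcap$ increases by at most $CN\log N$ during the round. For large $N$ we may apply Corollary \ref{cor:time} with $Q=c_0\sqrt N\,u^{-1/4}$, and we obtain
\[
\ev[\sigma']\le C\sqrt N\,u^{1/4}\log N .
\]

Write $h(\sigma')-h(0)=\int_0^{\sigma'}r(h(t))\,dt+Z$, where $r=(r_j)_{j\in\BT}$. By Lemma \ref{lem:mass}, the Euclidean norm of $r$ is at most $2\sqrt N$. The vector $Z$ consists of compensated counting processes stopped at $\sigma'$. Hence $\ev\|Z\|^2$ is the expected number of jumps, which is at most $3BN$. Therefore
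\[
\ev\|h(\sigma')-h(0)\|\le2\sqrt N\,\ev[\sigma']+\sqrt{3BN}\le CBu^{1/4}.
\]
On $E$ we have $\sigma'=\sigma$, and each of the $u'$ surviving needles has grown by at least $B$. So the norm on the left is at least $B\sqrt{u'}$. Since $\prob(E^c)\le N^{-2}$ and $u'\le N$, there is $C_2\ge1$ with
\[
\ev\big[\sqrt{u'}\,\big]\le C_2u^{1/4}.
\]

Let $u_i$ be the number of active needles after $i$ rounds, and let $x_i=\ev[\sqrt{u_i}\,]$. The strong Markov property and Jensen's inequality give $x_{i+1}\le C_2\sqrt{x_i}$. Hence $x_i\le C_2^2N^{2^{-i-1}}$. For $\ell=\lceil\log_2\log N\rceil$ we get $x_\ell\le2C_2^2$, so $u_\ell\le\log N$ with probability tending to one.

By \eqref{eq:halve}, after $\ell$ further rounds only one needle is active with probability tending to one. By \eqref{eq:last}, with probability tending to one no other needle grows afterwards. On this event $\CD\le4B\ell$.
\end{proof}

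\appendix

\section{Proof of Lemma \ref{lem:rows}}\label{app:rows}

Define $\mu_\theta\ge0$ by $4\sinh^2(\mu_\theta/2)=\lambda_\theta$. Above row $M$, each horizontal Fourier coefficient of $f$ solves a second order recursion in $y$, whose bounded solutions are the multiples of $e^{-\mu_\theta y}$. Hence for $s\ge0$,
\[
f(x,M+s)=\sum_{x'}P_s(x-x')f(x',M),\qquad P_s(x)=\frac1n\sum_\theta e^{-s\mu_\theta}e^{i\theta\cdot x}.
\]
So all rows $y\ge M$ have the same average $\bar f$, and $f$ converges to it exponentially. For $s\ge1$ we have $e^{s\mu_\theta}\ge4\sinh^2(s\mu_\theta/2)\ge s^2\lambda_\theta$. Thus $|nP_s(x)-1|\le\xi^2/s^2$, which proves (ii).

To identify $\bar f$, sum $f\Delta g-g\Delta f=0$ over the sites outside $K$ of height at most $Y$, where $Y>M$. This gives
\[
\sum_{w\in K}\omega(w)f(w)=\sum_x\big(f(x,Y)g(x,Y+1)-g(x,Y)f(x,Y+1)\big).
\]
Both $f$ and $y-g$ converge exponentially to constants. The right side therefore tends to $n\bar f$ as $Y\to\infty$. \qed

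\section{Proof of Lemma \ref{lem:green}}\label{app:green}

We use standard facts on effective resistance with unit conductances \cite[Chapter 2]{LP}, in particular $G(z,z)=\Reff(z\leftrightarrow K)$. Write $z=(x,y)$ and note that $y-M\le g(z)\le n$. By optional stopping, for every finite set $D$ disjoint from $K$,
\begin{equation}\label{eq:hit}
\prob(\text{the walk from $w$ hits $D$ before $K$})\le\frac{g(w)}{\min_Dg}.
\end{equation}
With $D=\{z\}$ this proves the lemma whenever $G(z,z)\le C$.

\emph{The case $d\ge2$.} With $\mu_\theta$ as in Appendix \ref{app:rows}, the function
\[
a(x,y)=\frac{|y|}{2n}+\frac1n\sum_{\theta\ne0}\frac{1-e^{-\mu_\theta|y|}\cos(\theta\cdot x)}{2\sinh\mu_\theta}
\]
is even, vanishes at the origin and satisfies $\Delta a=\delta_0$. The difference of two of its translates is bounded, so $\Reff(z\leftrightarrow z')=2a(z-z')$. The set $K$ contains a site of height $\min(y,M)$, and $\sinh\mu_\theta\ge\lambda_\theta^{1/2}$. Hence
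\[
G(z,z)\le1+\frac2n\sum_{\theta\ne0}\lambda_\theta^{-1/2}\le C .
\]

\emph{The case $d=1$.} Let $\delta$ be the $\ell^\infty$ distance from $z$ to $K$. Then $\delta\le\max(N/2,y-M)\le N$. If $\delta<32$ then $G(z,z)\le2\delta\le64$, and we are done.

Otherwise let $\varrho=\lfloor\delta/8\rfloor$, let $D$ be the square of radius $\varrho$ around $z$, and let $\partial D$ be its inner boundary. The square of radius $2\varrho$ is disjoint from $K$ and does not wrap around the cylinder. We use the Harnack inequality in $\BZ^2$ \cite[Theorem 6.3.9]{LL}: a positive function that is harmonic in a square varies by at most an absolute factor on the concentric square of half the radius. Applied to $g$, and to $G(\cdot,z)$ along a bounded chain of squares covering $\partial D$, it gives
\begin{equation}\label{eq:harnack}
\min_Dg\ge g(z)/C,\qquad\max_{\partial D}G(\cdot,z)\le C\min_{\partial D}G(\cdot,z).
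\end{equation}

There is a column $k$ within distance $\delta$ of $x$ whose sites of height at most $y-\delta$ all lie in $K$. For $|i|\le\varrho$, go down from $(x+i,y)$ to row $y-\delta-\varrho-i$, and then along that row to column $k$. These $2\varrho+1$ paths from $D$ to $K$ are edge disjoint and have length at most $3\delta$. Splitting a unit flow equally among them, Thomson's principle gives
\[
\Reff(D\leftrightarrow K)\le\frac{3\delta}{2\varrho+1}\le C .
\]

The probability of hitting $D$ before $K$ is the Green potential of a measure on $\partial D$ of total mass $1/\Reff(D\leftrightarrow K)$. This potential equals $1$ at $z$, so $\min_{\partial D}G(\cdot,z)\le\Reff(D\leftrightarrow K)$. By \eqref{eq:harnack}, $G(\cdot,z)\le C$ on $\partial D$.

If $C_1$ is large, the assumption $C_1g(w)\le g(z)$ and \eqref{eq:harnack} force $w\notin D$. The strong Markov property, \eqref{eq:hit} and \eqref{eq:harnack} now give $G(w,z)\le Cg(w)/g(z)$, with $C$ independent of $C_1$. Taking $C_1\ge C$ completes the proof. \qed

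\end{document}
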